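\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[UKenglish]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\KH}{\mathbf{KH}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\epi}{\twoheadrightarrow}
\renewcommand{\phi}{\varphi}

\title{An elementary proof of the pretopos characterisation of\\ compact Hausdorff spaces}
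\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Marra and Reggio: \emph{a category is equivalent to that of compact Hausdorff spaces exactly when it is a non-trivial, well-pointed and filtral pretopos whose terminal object has all set-indexed copowers}. The equivalence is obtained from the definitions, the fact that pretoposes are balanced, and elementary point-set topology. Its construction involves no ultrafilters, Stone duality, locales, monads or projective covers.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The category $\KH$ of compact Hausdorff spaces has been singled out by categorical means in more than one way. Herrlich and Strecker located it among the subcategories of Hausdorff spaces~\cite{HS}. Richter gave axioms that mention no ambient category of spaces~\cite{Richter}, as Lawvere had done for the category of sets~\cite{Lawvere}. Marra and Reggio then showed that, among the non-trivial well-pointed pretoposes with all copowers of the terminal object, $\KH$ is determined by one condition on lattices of subobjects, which they named \emph{filtrality}~\cite[Theorem~5.1]{MR}.

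The purpose of this note is to give a simpler proof of that result, stated below as Theorem~\ref{t:main} with its hypotheses unchanged. Following Marra and Reggio, we turn each object $X$ into a space $\Spec X$, whose points are the morphisms $\1\to X$ and whose closed sets are the subobjects of $X$. The simplification comes from moving most of the work from filtrality to the copowers $I\cdot\1$, which we use twice.

First, copowers compute closures: the closure of a set $A$ of points of $X$ is the image of $A\cdot\1\to X$. The topology is thus available from the start, and filtrality is needed only once, in an argument that yields compactness and the Hausdorff property together. Second, let $K$ be a compact Hausdorff space, and let $P$ be the copower with one injection $\iota_x$ for each $x\in K$. Then the closure of $\{(\iota_x,x)\mid x\in K\}$ is the graph of a continuous surjection $\Spec P\to K$. The theorem follows because graphs and kernels of continuous maps are closed sets, and hence subobjects.

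\medskip
Section~\ref{s:pretoposes} collects what we need about points in a pretopos. The spaces $\Spec X$ are constructed in Section~\ref{s:space}, and shown to be compact and Hausdorff in Section~\ref{s:filtrality}. Section~\ref{s:main} contains the graph argument and the proof of the theorem.

\medskip
It remains to compare this proof with the earlier ones. In~\cite{MR}, the lattices of subobjects are shown to be co-frames, and the spaces attached to filtral objects are identified by means of Stone duality and a theorem of Thron. A given compact Hausdorff space is covered by embedding a power-set algebra in a lattice of subobjects, using the co-frame law, and dualising. The proof ends with a criterion for a morphism of pretoposes to be an equivalence~\cite{Makkai}. Borlido, Karazeris, Reggio and Tsamis deduce the theorem from a more general, constructive, embedding theorem into compact Hausdorff locales~\cite{BKRT}.

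The most economical method known to us is that of Marqu\`es and Reggio~\cite{MaR}. They prove an analogue for compact ordered spaces, but their strategy makes equal sense without an order. It has two parts. One is a reconstruction theorem, by which an exact category is determined by any of its projective covers. The other identifies the projective cover formed by the copowers of $\1$ with the one formed by the spaces $\beta I$ of ultrafilters. A variant, raised at the end of~\cite[Section~5]{MR}, is to apply a monadicity theorem, identify the resulting monad with the ultrafilter monad, and quote Manes' theorem~\cite{Manes}. Our proof needs neither a reconstruction theorem nor such an identification. It shares with these approaches the basic facts on points, and the passage from filtrality to compactness and separation. After that it takes one lemma and two short paragraphs, and we never determine the points of a copower or the morphisms between two copowers.

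Several ingredients are borrowed, although we prove them here. The functor $\Spec$, and the use of closed surjections to transfer the Hausdorff property, come from~\cite{MR}. Lemma~\ref{l:points} is standard. The last two paragraphs of the proof of Theorem~\ref{t:main} are the usual arguments with graphs and kernels that lie behind Makkai's criterion. The topological content of Lemma~\ref{l:cover} is a case of Ta\u{\i}manov's theorem on extending maps from dense subspaces~\cite{Taimanov}, and closing up a graph is a familiar way to extend a map. Our contribution is the observation that this device applies directly to the copowers, and makes the machinery listed above unnecessary.

\begin{notation}
We write $\0$ and $\1$ for initial and terminal objects, and $\epi$ for regular epimorphisms. The copower of $\1$ indexed by a set $I$ is $I\cdot\1$, with injections $\iota_i\colon\1\to I\cdot\1$. The poset of subobjects of $X$ is $\Sub X$, and $f^*$ denotes pullback of subobjects along $f$. As in~\cite{MR}, categories are well-powered.
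\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-pointed pretoposes}\label{s:pretoposes}

A general reference for this section is~\cite[Sections~A1.3, A1.4]{Elephant}. By a \emph{pretopos} one means a category which is both exact and extensive. Explicitly:
\begin{itemize}
\item it has finite limits and pullback-stable (regular epi, mono) factorisations;
\item each internal equivalence relation is the kernel pair of a regular epimorphism;
\item it has finite coproducts, and these are disjoint and pullback-stable.
\end{itemize}
In particular, any morphism into $\0$ is invertible, and $\0\to X$ is the least subobject of $X$. The join of $S,T\in\Sub X$ is the image of $S+T\to X$. Hence pullbacks preserve finite joins, and $\Sub X$ is a distributive lattice. The one further fact we use is that \emph{a pretopos is balanced}: a morphism which is both monic and epic is invertible~\cite[Corollary~A1.4.9]{Elephant}.

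A \emph{point} of $X$ is a morphism $\1\to X$. Points are monic, and distinct points give distinct subobjects, so they form a set $\pt X$. A pretopos is \emph{well-pointed} if the functor $\pt$ is faithful, and \emph{non-trivial} if $\0\not\cong\1$.

\begin{example}\label{ex:pretopos}
In $\KH$, subobjects are closed subsets and regular epimorphisms are continuous surjections. Finite limits, finite coproducts and images are computed on underlying sets, so stability and disjointness are inherited from $\Set$. An internal equivalence relation is an equivalence relation with closed graph, and the quotient by such a relation is again compact and Hausdorff~\cite[Chapter~I, \S10.4]{Bourbaki}. Thus $\KH$ is a pretopos, evidently non-trivial and well-pointed. The Stone--\v{C}ech compactification $\beta I$ of a discrete space $I$ has the universal property of $I\cdot\1$.
\end{example}

\begin{assumption}
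From now on, $\X$ denotes a non-trivial well-pointed pretopos.
\end{assumption}

We use the same letter for a morphism of $\X$ and for its action on points. If $S\in\Sub X$, we view $\pt S$ as a subset of $\pt X$. Being representable, $\pt$ preserves finite limits. In particular,
\[
\pt(S\wedge T)=\pt S\cap\pt T \qquad\text{and}\qquad \pt(f^*T)=f^{-1}(\pt T).
\]

\begin{lemma}\label{l:points}
Let $X$ be an object of $\X$, and $S,T\in\Sub X$. Then:
\begin{enumerate}
\item a morphism of $\X$ which is bijective on points is invertible;
\item $S\leq T$ if, and only if, $\pt S\subseteq\pt T$;
\item $\pt X=\emptyset$ if, and only if, $X\cong\0$;
\item $\pt(S\vee T)=\pt S\cup\pt T$;
\item regular epimorphisms are surjective on points.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because the faithful functor $\pt$ reflects monos and epis, and $\X$ is balanced. For item 2, apply item 1 to $S\wedge T\to S$. For item 3, note that a point of $\0$ would be an isomorphism $\1\cong\0$, so $\pt\0=\emptyset$. Conversely, if $\pt X=\emptyset$, apply item 1 to $\0\to X$.

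For item 4, suppose that a point $p$ lies in neither $S$ nor $T$. Then $p^*S=p^*T=\0$ by item 3. Hence $p^*(S\vee T)=\0$, and $p$ does not lie in $S\vee T$.

For item 5, pull a regular epimorphism back along a point $p$ of its codomain, obtaining $E\epi\1$. As $\0\to\1$ is monic and not invertible, $E\not\cong\0$. So $E$ has a point, which gives a preimage of $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The space of points}\label{s:space}

By Lemma~\ref{l:points}, the subsets of $\pt X$ that come from subobjects are closed under finite unions. Copowers supply the arbitrary intersections.

\begin{assumption}
From now on, $I\cdot\1$ exists in $\X$ for every set $I$.
\end{assumption}

\begin{proposition}\label{p:topology}
For each $X$ in $\X$, the sets $\pt S$ with $S\in\Sub X$ are the closed sets of a topology on $\pt X$. Writing $\Spec X$ for the resulting space, we have:
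\begin{enumerate}
\item singletons are closed in $\Spec X$;
\item each morphism $f\colon X\to Y$ induces a continuous closed map $\Spec X\to\Spec Y$;
\item the injections $\iota_i$ form a dense subset of $\Spec(I\cdot\1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A family $(a_i)_{i\in I}$ of points of $X$ induces a morphism $a\colon I\cdot\1\to X$, which factors through a given subobject precisely when every $a_i$ does. Therefore
\begin{equation}\label{eq:closure}
\text{the image of $a$ is the least subobject of $X$ containing all the $a_i$.}
\end{equation}
Now let $A=\bigcap_j\pt S_j$, with $S_j\in\Sub X$, and let $S$ be the least subobject containing $A$. Then $S\leq S_j$ for all $j$, so $\pt S=A$. Thus we have a topology.

Item 1 holds because points are monic. For item 2, we have $f^{-1}(\pt T)=\pt(f^*T)$, while $f(\pt S)$ is the set of points of the image of $S\to X\to Y$ by Lemma~\ref{l:points}(5). Item 3 is~\eqref{eq:closure} for the family $(\iota_i)$, in which case $a$ is the identity.
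\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filtrality}\label{s:filtrality}

For an object $Z$ of a pretopos, let $\B(Z)$ be the Boolean algebra of complemented elements of $\Sub Z$. Each $S\in\Sub Z$ determines a filter of $\B(Z)$, namely
\[
\phi(S)=\{C\in\B(Z)\mid S\leq C\}.
\]
Here filters are non-empty but may be improper, and they are ordered by reverse inclusion.

\begin{definition}[{\cite[Definition~4.1]{MR}}]
The object $Z$ is \emph{filtral} if $\phi$ is an order isomorphism from $\Sub Z$ onto the poset of filters of $\B(Z)$. The pretopos is \emph{filtral} if every object $X$ admits a regular epimorphism $Z\epi X$ from a filtral object.
\end{definition}

\begin{example}\label{ex:filtral}
Let $Z$ be a compact Hausdorff space with a base of clopen sets. Then $\bigcap\phi(S)=S$ for every closed $S$. If $F$ is a filter of clopens then, by compactness, any clopen containing $\bigcap F$ contains a member of $F$, so $\phi(\bigcap F)=F$. As $\phi$ and $\bigcap$ are monotone, $Z$ is filtral in $\KH$. This applies to the spaces $\beta I$. A compact Hausdorff space with underlying set $I$ is a continuous image of $\beta I$, so $\KH$ is filtral.
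\end{example}

\begin{assumption}
From now on, $\X$ is moreover filtral.
\end{assumption}

\begin{proposition}\label{p:compact}
Each space $\Spec X$ is compact and Hausdorff.
\end{proposition}

\begin{proof}
Let $(S_j)_{j\in J}$ be subobjects of $X$ with no common point. We shall find open sets $U_j\supseteq\pt S_j$ with empty intersection, all but finitely many of which are the whole space. Discarding the indices for which $U_j$ is the whole space then proves compactness, and the case of two distinct points proves the Hausdorff property.

Take $e\colon Z\epi X$ with $Z$ filtral. The filter generated by $\bigcup_j\phi(e^*S_j)$ equals $\phi(T)$ for some $T\in\Sub Z$. From $\phi(T)\supseteq\phi(e^*S_j)$ we get $T\leq e^*S_j$ for all $j$. Hence $T$ has no points, so $T=\0$ and $\0\in\phi(T)$. Thus $\0$ is a finite meet of members of $\bigcup_j\phi(e^*S_j)$. Grouping these by index, we obtain complemented subobjects $C_j\geq e^*S_j$ with no common point, all but finitely many of them equal to $Z$. Put
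\[
U_j=\{x\in\pt X\mid e^{-1}(x)\subseteq\pt C_j\}.
\]
Then $U_j\supseteq\pt S_j$, and $U_j$ is the whole space when $C_j=Z$. The complement of $U_j$ is the closed set $e(\pt(\neg C_j))$, because $\pt(\neg C_j)=\pt Z\setminus\pt C_j$ by Lemma~\ref{l:points}. Finally, $\bigcap_jU_j=\emptyset$ because $e$ is surjective on points.
\end{proof}

We have obtained a faithful functor
\[
\Spec\colon\X\to\KH.
\]
Recall that a continuous map between compact Hausdorff spaces is closed, and so is a homeomorphism if it is bijective. The projections of $X\times Y$ induce a continuous bijection $\Spec(X\times Y)\to\Spec X\times\Spec Y$, which is therefore a homeomorphism. This gives:

\begin{corollary}\label{c:relations}
Every closed subset of $\Spec X\times\Spec Y$ is the set of points of a subobject of $X\times Y$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main result}\label{s:main}

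We now come to the characterisation of $\KH$.

\begin{theorem}[{\cite[Theorem~5.1]{MR}}]\label{t:main}
The category $\KH$ is a non-trivial, well-pointed and filtral pretopos whose terminal object has all set-indexed copowers. Every category $\X$ with these properties is equivalent to $\KH$.
\end{theorem}

The equivalence is $\Spec$. Only one more lemma is needed, to connect an arbitrary compact Hausdorff space with an object of $\X$.

\begin{lemma}\label{l:cover}
For every compact Hausdorff space $K$, there are an object $P$ of $\X$ and a continuous surjection $g\colon\Spec P\to K$.
\end{lemma}

\begin{proof}
Let $P$ be the copower of $\1$ indexed by the elements of $K$, and let $\Gamma$ be the closure of
\[
D=\{(\iota_x,x)\mid x\in K\}
\]
in the compact Hausdorff space $\Spec P\times K$. The projection $\pi_2\colon\Gamma\to K$ is clearly surjective. So is $\pi_1\colon\Gamma\to\Spec P$, since its image is closed, and dense by Proposition~\ref{p:topology}(3). It suffices to show that $\pi_1$ is injective, for then it is a homeomorphism and we can take $g=\pi_2\circ\pi_1^{-1}$.

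Suppose that $(p,x_0)$ and $(p,x_1)$ lie in $\Gamma$, with $x_0\neq x_1$. Choose disjoint open sets $V_0\ni x_0$ and $V_1\ni x_1$ in $K$. The two injections $t_0,t_1\colon\1\to\1+\1$ are distinct, because they are disjoint and $\0\not\cong\1$. Define $\chi\colon P\to\1+\1$ by
\[
\chi(\iota_x)=\begin{cases} t_0 & \text{if } x\in V_0,\\ t_1 & \text{otherwise.}\end{cases}
\]
For $k=0,1$, the set $\{r\in\Spec P\mid\chi(r)\neq t_k\}\times V_k$ is open by Proposition~\ref{p:topology}. It misses $D$, hence it misses $\Gamma$. Since $(p,x_k)\in\Gamma$ and $x_k\in V_k$, this forces $\chi(p)=t_k$. Thus $t_0=t_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion was checked in Examples~\ref{ex:pretopos} and~\ref{ex:filtral}. For the second, we show that the faithful functor $\Spec\colon\X\to\KH$ is (i) full and (ii) essentially surjective.

\smallskip
(i) Let $f\colon\Spec X\to\Spec Y$ be continuous. Its graph is closed, as $\Spec Y$ is Hausdorff, so by Corollary~\ref{c:relations} it is the set of points of a subobject $G$ of $X\times Y$. The projection $G\to X$ is bijective on points, hence invertible by Lemma~\ref{l:points}(1). The composite $X\cong G\to Y$ induces $f$.

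\smallskip
(ii) Given $K$ in $\KH$, take $g\colon\Spec P\to K$ as in Lemma~\ref{l:cover}. The set $\{(p,p')\mid g(p)=g(p')\}$ is closed, so by Corollary~\ref{c:relations} it is the set of points of a subobject $R$ of $P\times P$. Reflexivity, symmetry and transitivity of $R$ are inclusions between subobjects of $P^2$ or $P^3$ built from $R$ by finite limits. They hold on points, hence in $\X$ by Lemma~\ref{l:points}(2). By exactness, $R$ is the kernel pair of some $q\colon P\epi Q$. On points, $q$ and $g$ are then surjections with the same fibres, so $g=h\circ q$ for a bijection $h\colon\Spec Q\to K$. For every closed $A\subseteq K$, the set $h^{-1}(A)=q(g^{-1}(A))$ is closed. Thus $h$ is continuous, and therefore a homeomorphism.
\end{proof}

\begin{remark}
The filtrality of $\X$ was used only in Proposition~\ref{p:compact}. So a non-trivial well-pointed pretopos with all copowers of $\1$ is equivalent to $\KH$ as soon as the spaces of Proposition~\ref{p:topology} are all compact and Hausdorff. A similar observation is made in the ordered setting in~\cite[Remark~6.10]{MaR}. For $\X=\Set$ these spaces are the discrete ones, and it is compactness that fails.
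\end{remark}

\end{document}
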